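\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cT{{\mathcal T}}
\newcommand\F{{\mathbb F}}

\title{The Tur\'an number of Berge-$K_{2,t}$:\\ small $t$, higher uniformity and the linear case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textit{Berge-$F$} is a hypergraph obtained by enlarging the edges of a graph $F$ to distinct hyperedges. Let $ex_r(n,\cF)$ be the largest size of an $r$-uniform hypergraph on $n$ vertices with no Berge-$F$ for any $F\in\cF$. We show that
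$$ex_3(n,K_{2,3})=(1+o(1))\frac{\sqrt2}{3}n^{3/2},$$
which settles the last open case of a conjecture of Gerbner, Methuku and Vizer. We also answer their question on linear hypergraphs, by proving that for every fixed $t\ge2$,
$$ex_3(n,\{C_2,K_{2,t}\})=(1+o(1))\frac{\sqrt{t-1}}{6}n^{3/2}.$$

For $K_{2,2}=C_4$ we improve the constant $1/(3\sqrt3)$ in the lower bound given by the construction of Bollob\'as and Gy\H{o}ri. For every $r\ge4$ we determine $ex_r(n,K_{2,t})$ and $ex_r(n,\{C_2,K_{2,t}\})$ up to a factor that tends to $1$ as $t$ grows, and we find the exact value of $\limsup_n ex_r(n,K_{2,t})/n^{3/2}$ when $t>r$ is a prime power.
\end{abstract}

\noindent
{\bf Keywords:} Tur\'an number, Berge hypergraph, complete bipartite graph, four-cycle

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C35, 05C65

\section{Introduction}

Tur\'an problems for bipartite graphs are among the hardest in extremal combinatorics, and the graphs $K_{2,t}$ form one of the few families for which the leading constant is known. This paper is about the corresponding constants for hypergraphs.

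Following Gerbner and Palmer \cite{gp1}, we call a hypergraph $\mathcal B$ a \textit{Berge-$F$} if the edges of $F$ can be matched bijectively with the hyperedges of $\mathcal B$ so that each edge is a subset of its partner. A hypergraph with no such subhypergraph is \textit{Berge-$F$-free}. We allow $F=C_2$, the multigraph formed by two parallel edges. A hypergraph is Berge-$C_2$-free exactly when it is \textit{linear}, that is, when no two hyperedges share two vertices.

\begin{defn}
For a family $\cF$, we write $ex_r(n,\cF)$ for the largest number of hyperedges in an $r$-uniform hypergraph on $n$ vertices that is Berge-$F$-free for each $F\in\cF$, and we abbreviate $ex_r(n,\{F\})$ to $ex_r(n,F)$. We write $ex(n,K_r,F)$ for the largest number of copies of $K_r$ in an $F$-free graph on $n$ vertices, and $ex(n,F)$ when $r=2$.
\end{defn}

The main result of Gerbner, Methuku and Vizer \cite{GMV} is an asymptotic formula for $ex_3(n,K_{2,t})$ for $t\ge7$. They conjectured that it holds for all $t\ge3$, and Gerbner, Methuku and Palmer \cite{GMP} proved it for $t\ge4$. Our first goal is to prove the remaining case $t=3$. We then turn to the other cases that the formula leaves out: $t=2$, uniformity larger than three, and linear hypergraphs.

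\subsubsection*{Structure of the paper and notation}
Section \ref{history} collects the earlier results that we use or improve, and Section \ref{results} contains our theorems. We prove those on $3$-uniform hypergraphs in Section \ref{three}, those on $r$-uniform hypergraphs in Section \ref{general}, and those on linear hypergraphs in Section \ref{linear}. Section \ref{remarks} lists what remains open.

Hypergraphs have no repeated hyperedges. We identify graphs and hypergraphs with their edge sets, and write $uv$ and $uvx$ for pairs and triples. The \textit{shadow} $\partial\cH$ is the graph of the pairs that lie in some hyperedge of $\cH$. If $\partial\cH$ is $F$-free for a simple graph $F$, then $\cH$ is Berge-$F$-free.

The symbol $o(1)$ refers to $n\to\infty$ with the other parameters fixed. For fixed $r$, we write $f=(1+o_t(1))g$ if for every $\varepsilon>0$ we have $|f/g-1|<\varepsilon$ whenever $t\ge t_0(r,\varepsilon)$ and $n\ge n_0(r,t,\varepsilon)$.

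Several of our constructions have $(1+o(1))cq^2$ vertices, where $c$ is a constant and $q$ is any large prime congruent to $1$ modulo a fixed integer. By the prime number theorem for arithmetic progressions, the ratio of consecutive such primes tends to $1$. After adding isolated vertices, these constructions therefore give the same asymptotic bound for all $n$. We refer to this as \textit{the density of primes}.

\section{History, known results}\label{history}

F\"uredi \cite{F} proved that $ex(n,K_{2,t})=(1+o(1))\frac{\sqrt{t-1}}2n^{3/2}$. Alon and Shikhelman counted the triangles in his construction.

\begin{thm}[\cite{AS}]\label{AS}
For $t\ge2$ we have $ex(n,K_3,K_{2,t})=(1+o(1))\frac16(t-1)^{3/2}n^{3/2}$.
\end{thm}

\noindent
The $r$-cliques of an $F$-free graph form a Berge-$F$-free hypergraph. Hence, as observed in \cite{gp2},
\begin{equation}\label{cliques}
ex(n,K_r,F)\le ex_r(n,F).
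\end{equation}

\subsection{Berge-$K_{2,t}$-free hypergraphs}

Let us put
$$c_{r,t}=\frac{\sqrt{t-1}}{r(r-1)}\binom{t-1}{r-2},\qquad\text{so that}\qquad c_{3,t}=\frac16(t-1)^{3/2}.$$
It was shown in \cite{GMV} that $ex_r(n,K_{2,t})\le(c_{r,t}+o(1))n^{3/2}$ when $t$ is large in terms of $r$, and that $t\ge7$ suffices for $r=3$. Gerbner, Methuku and Palmer extended the range.

\begin{thm}[\cite{GMP}]\label{GMP}
Let $r\ge3$. If $t\ge r+1$, then $ex_r(n,K_{2,t})\le(c_{r,t}+o(1))n^{3/2}$. If $2\le t\le r$, then $ex_r(n,K_{2,t})\le(1+o(1))\frac{\sqrt{t-1}}2n^{3/2}$.
\end{thm}

\noindent
For $r=t=3$ these results leave the constant between $\sqrt2/3$ and $\sqrt2/2$. We close the gap in Theorem \ref{main}.

\begin{rem}
The general lemmas of \cite{GMV,GMP} bound $ex_r(n,F)$ by $ex(n,F)$ times a factor that is at least $1$, whereas $K_{2,3}$ requires the factor $2/3$. The bound for Berge theta graphs in the arXiv version of \cite{GMP} displays the factor $2/3$ when it is specialized to $r=3$ and $K_{2,3}$. However, it is deduced from a lemma whose factor is $\max\{2c/r,1\}$, so the argument there gives only the factor $1$ in this case. The theorem of \cite{GMP} on $K_{2,t}$ asserts the asymptotic formula only for $t\ge4$.
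\end{rem}

For $t=2$ the formula of \cite{GMV} is false. The best known bounds are
\begin{equation}\label{c4known}
(1+o(1))\frac{n^{3/2}}{3\sqrt3}\le ex_3(n,C_4)\le\frac{n^{3/2}}{2+\sqrt2}+O(n).
\end{equation}
The upper bound is due to Salia and Tompkins \cite{ST}, who refined an argument of Ergemlidze, Gy\H{o}ri, Methuku, Salia and Tompkins \cite{EGMST}. The lower bound comes from the construction of Bollob\'as and Gy\H{o}ri \cite{BG}, which doubles the vertices on one side of a dense $C_4$-free bipartite graph. Very recently Cui, Gy\H{o}ri, Zhang and Zhu \cite{CGZZ} showed that this construction is asymptotically optimal when $C_3$ and $C_5$ are forbidden too, that is, $ex_3(n,\{C_3,C_4,C_5\})=(1+o(1))n^{3/2}/(3\sqrt3)$. We show in Theorem \ref{c4} that it is not optimal for $C_4$ alone.

\subsection{Linear hypergraphs}

Lazebnik and Verstra\"ete \cite{LV} used the triangles of a polarity graph to prove the lower bound in $ex_3(n,\{C_2,C_3,C_4\})=(1+o(1))n^{3/2}/6$. For $K_{2,t}$ the following upper bound is known.

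\begin{thm}[\cite{GMV}]\label{linupper}
For $r,t\ge2$ we have $ex_r(n,\{C_2,K_{2,t}\})\le\frac{\sqrt{t-1}}{r(r-1)}n^{3/2}+O(n)$.
\end{thm}

\noindent
For $r=3$, Gerbner, Methuku and Vizer matched this bound up to a factor $1+o_t(1)$, and asked for the asymptotics for each fixed $t\ge3$. We give them in Theorem \ref{lin}. In higher uniformity Timmons proved the following, building on \cite{AKSV,TV}.

\begin{thm}[\cite{T}]\label{Timmons}
For $m\ge3$ we have $ex_m(n,\{C_2,C_3,K_{2,2m-3}\})\ge(1+o(1))(n/m)^{3/2}$.
\end{thm}

\noindent
Taking $m$ close to $t/2$, and all the $r$-subsets of the hyperedges, gives a number of $r$-sets that falls short of Theorem \ref{GMP} by a factor of about $2^{r-3/2}$ for large $t$. (See also Zhang and Ge \cite{ZG} for the order of magnitude of $ex(n,K_r,K_{2,t})$.) We remove this factor in Corollary \ref{runifcor}.

\section{Our results}\label{results}

\subsection{Asymptotics for Berge-$K_{2,3}$}

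\begin{thm}\label{main}
For every $n$ we have
$$ex_3(n,K_{2,3})\le\frac{\sqrt2}{3}n^{3/2}+13n.$$
\end{thm}

\noindent
Note that $\sqrt2/3=c_{3,3}$. Together with Theorem \ref{AS}, inequality \eqref{cliques} and Theorem \ref{GMP}, this completes the proof of the conjecture from \cite{GMV}.

\begin{cor}\label{maincor}
For every $t\ge3$ we have
$$ex_3(n,K_{2,t})=(1+o(1))\frac16(t-1)^{3/2}n^{3/2}.$$
\end{cor}

\noindent
By \eqref{c4known}, the range of $t$ cannot be extended further.

\subsection{Improved lower bounds for Berge-$C_4$}

\begin{thm}\label{c4}
(a) There is a constant $\delta>0$ such that for all large enough $n$,
$$ex_3(n,C_4)\ge\left(\frac1{3\sqrt3}+\delta\right)n^{3/2}.$$

(b) If $q$ is a power of $16$ and $n=5q^2/2$, then
$$ex_3(n,C_4)\ge\frac{149}{240\sqrt{10}}n^{3/2}-O(\sqrt n).$$
\end{thm}

\noindent
Here $1/(3\sqrt3)=0.1924\ldots$ and $149/(240\sqrt{10})=0.1963\ldots$. The value of $\delta$ given by our proof is much smaller than the gain in (b).

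\subsection{Higher uniformity}

\begin{thm}\label{runif}
Let $r\ge3$.

(a) If $t\ge r+1$ is a prime power, then
$$\limsup_{n\to\infty}\frac{ex_r(n,K_{2,t})}{n^{3/2}}=\limsup_{n\to\infty}\frac{ex(n,K_r,K_{2,t})}{n^{3/2}}=c_{r,t}.$$

(b) If $r\le m\le t$ and $m-1$ is a prime power congruent to $1$ modulo $4$, then
$$ex_r(n,K_{2,t})\ge ex(n,K_r,K_{2,t})\ge(1+o(1))\binom mr\left(\frac nm\right)^{3/2}.$$
\end{thm}

\noindent
Part (a) shows that the constant $c_{r,t}$ in Theorem \ref{GMP} cannot be lowered when $t$ is a prime power. Part (b) holds for all $n$, and has the following consequence.

\begin{cor}\label{runifcor}
For every $r\ge3$, both $ex_r(n,K_{2,t})$ and $ex(n,K_r,K_{2,t})$ are equal to
$$(1+o_t(1))\frac{t^{r-3/2}}{r!}n^{3/2}.$$
\end{cor}

\begin{proof}
Let $m-1$ be the largest prime below $t$ that is congruent to $1$ modulo $4$. Then $m/t\to1$ as $t\to\infty$, so both $\binom mr m^{-3/2}$ and $c_{r,t}$ are asymptotic to $t^{r-3/2}/r!$. Now apply Theorem \ref{runif} (b) and Theorem \ref{GMP}.
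\end{proof}

\subsection{The linear case}

Finally, we show that Theorem \ref{linupper} is asymptotically sharp for $r=3$ and every $t$, and nearly sharp for every $r$ when $t$ is large.

\begin{thm}\label{lin}
(a) For every $t\ge2$ we have
$$ex_3(n,\{C_2,K_{2,t}\})=(1+o(1))\frac{\sqrt{t-1}}6n^{3/2}.$$

(b) For every $r\ge3$ we have
$$ex_r(n,\{C_2,K_{2,t}\})=(1+o_t(1))\frac{\sqrt{t-1}}{r(r-1)}n^{3/2}.$$
\end{thm}

\section{Proofs of the results about $3$-uniform hypergraphs}\label{three}

\subsection{Proof of Theorem \ref{main}}

We count paths with two edges, as was done for Berge-$C_4$ in \cite{EGMST,ST}. Counting them in the shadow would lose too much, since two hyperedges $xvw$ and $yvw$ give two paths between $x$ and $y$ but can support only one of them. Instead we count in a directed graph with three arcs for each hyperedge, chosen so that such duplication is rare. (Orientations of books of triangles are also used, with weights, in \cite{CGZZ}.)

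Let $\cH$ be a $3$-uniform Berge-$K_{2,3}$-free hypergraph with $n$ vertices and $m$ hyperedges. Let $d(uv)$ be the number of hyperedges containing the pair $uv$. For $uvx\in\cH$, let $R(uv,x)$ be the set of hyperedges other than $uvx$ that contain $ux$ or $vx$. Only $uvx$ contains both pairs, so
\begin{equation}\label{Rsize}
|R(uv,x)|=d(ux)+d(vx)-2.
\end{equation}

\begin{clm}\label{local}
Fix a pair $uv$. Among the vertices $x$ with $uvx\in\cH$, at most two satisfy $|R(uv,x)|\ge2$, and at most four satisfy $|R(uv,x)|\ge1$.
\end{clm}

\begin{proof}
Write $R_x=R(uv,x)$. A member of $R_x$ contains exactly one of $u,v$ and two other vertices, one of which is $x$. Hence every hyperedge belongs to at most two of the sets $R_x$.

Suppose that there are distinct vertices $x_1,x_2,x_3$ and distinct hyperedges $g_i\in R_{x_i}$. Let $g_i$ represent one of the pairs $ux_i,vx_i$, and let the hyperedge $uvx_i$ represent the other. No $g_i$ contains $uv$, so these six hyperedges are distinct and form a Berge-$K_{2,3}$. Therefore no three of the sets $R_x$ have distinct representatives.

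If three of the sets have size at least $2$, then any $j$ of these three have at least $2j/2=j$ elements in their union, so they have distinct representatives by Hall's theorem. If five of the sets are nonempty, choose a hyperedge from one of them, discard the at most two sets that contain it, and repeat. This can be done three times, and again gives distinct representatives. Both cases are thus impossible.
\end{proof}

\begin{lemma}\label{shadow}
Every $3$-uniform Berge-$K_{2,3}$-free hypergraph $\cH$ satisfies $|\partial\cH|\ge\frac32|\cH|$.
\end{lemma}

\begin{proof}
Each pair $uv\in\partial\cH$ sends weight to the hyperedges containing it. If $d(uv)\le2$, it sends $1/d(uv)$ to each of them. If $d(uv)\ge3$, it sends $1/2$ to each hyperedge $uvx$ with $|R(uv,x)|\ge2$, and nothing to the others. By Claim \ref{local}, each pair sends at most $1$ in total.

It remains to show that each hyperedge receives at least $3/2$. If its vertices can be named $u,v,x$ so that $|R(uv,x)|\le1$, then $d(ux)+d(vx)\le3$ by \eqref{Rsize}, and it receives at least $1+1/2$ from $ux$ and $vx$. Otherwise it receives at least $1/2$ from each of its three pairs.
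\end{proof}

We call a hyperedge \textit{pendant} if at least two of its pairs lie in no other hyperedge of $\cH$. Let $\cH_0$ be the set of hyperedges that are not pendant. If $uvx\in\cH_0$, then $R(uv,x)$ is nonempty. Thus Claim \ref{local} shows that
\begin{equation}\label{four}
\text{every pair lies in at most four hyperedges of }\cH_0.
\end{equation}

We now define a directed graph $D$ on $V(\cH)$. Each arc $x\to v$ gets a \textit{label} $h(x,v)$, which is a hyperedge containing $xv$.
\begin{itemize}
\item For each edge of $\partial\cH_0$ we take both of its orientations, and label them with a hyperedge of $\cH_0$ containing that edge.
\item For each pendant hyperedge we name its vertices $x,u,v$ so that $d(xu)=d(xv)=1$. We take the three arcs $u\to x$, $v\to x$ and $x\to u$, and label them with this hyperedge.
\end{itemize}
No arc is taken twice, because the pairs used in the second step lie in only one hyperedge. By Lemma \ref{shadow} applied to $\cH_0$, the number of arcs is
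$$2|\partial\cH_0|+3(m-|\cH_0|)\ge3m.$$
We delete arcs arbitrarily until exactly $3m$ remain. The three arcs of a pendant hyperedge have different tails. Hence for any two distinct arcs $x\to v$ and $x\to w$,
\begin{equation}\label{tail}
h(x,v)=h(x,w)\quad\text{implies}\quad xvw\in\cH_0.
\end{equation}

\begin{clm}\label{inneighbors}
Any two distinct vertices $v,w$ have at most $10$ common in-neighbors in $D$.
\end{clm}

\begin{proof}
By \eqref{four} and \eqref{tail}, at most four common in-neighbors $y$ satisfy $h(y,v)=h(y,w)$. Suppose that seven satisfy $h(y,v)\ne h(y,w)$. For each such $y$, its two labels together contain at most two vertices outside $\{y,v,w\}$. So we can greedily choose $y_1,y_2,y_3$ among the seven such that $y_j\notin h(y_i,v)\cup h(y_i,w)$ whenever $i<j$. The six hyperedges $h(y_i,v),h(y_i,w)$ are then distinct and form a Berge-$K_{2,3}$, a contradiction.
\end{proof}

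A \textit{cherry} with \textit{ends} $x,y$ and \textit{center} $v$ is an unordered pair of distinct arcs $x\to v$, $y\to v$. We call it \textit{bad} if
\begin{itemize}
\item[(i)] $h(x,v)=h(y,v)$, or
\item[(ii)] $x$ and $y$ have a common out-neighbor $w\ne v$ with $h(x,v)=h(x,w)$ or $h(y,v)=h(y,w)$.
\end{itemize}
The other cherries are \textit{good}.

\begin{clm}\label{cherries}
There are at most $57m$ bad cherries and at most $2\binom n2$ good cherries.
\end{clm}

\begin{proof}
A cherry satisfying (i) is determined by a hyperedge and a choice of center in it, so there are at most $3m$ of these. For a cherry satisfying (ii), name the ends so that $h(x,v)=h(x,w)$. Then $xvw\in\cH$, so there are at most $6m$ choices for the ordered triple $(x,v,w)$. The vertex $y$ is a common in-neighbor of $v$ and $w$ other than $x$, so by Claim \ref{inneighbors} it can be chosen in at most $9$ ways. This gives at most $54m$ cherries.

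Now suppose that three good cherries have the same ends $x,y$, and let $v_1,v_2,v_3$ be their centers. As (i) fails, $h(x,v_i)\ne h(y,v_i)$. As (ii) fails, $h(x,v_i)\ne h(x,v_j)$ and $h(y,v_i)\ne h(y,v_j)$ for $i\ne j$. Also $h(x,v_i)\ne h(y,v_j)$ for $i\ne j$, since a hyperedge cannot contain the four distinct vertices $x,y,v_i,v_j$. So the six labels form a Berge-$K_{2,3}$. This contradiction shows that any two vertices are the ends of at most two good cherries.
\end{proof}

The in-degrees $d^-(v)$ in $D$ add up to $3m$. By the Cauchy--Schwarz inequality and Claim \ref{cherries},
$$\frac12\left(\frac{9m^2}{n}-3m\right)\le\sum_v\binom{d^-(v)}2\le n^2+57m.$$
This rearranges to $m(m-13n)\le\frac29n^3$, and hence $m\le\frac{\sqrt2}3n^{3/2}+13n$. \qed

\subsection{Proof of Theorem \ref{c4}}

The construction of Bollob\'as and Gy\H{o}ri can be built on an affine plane, with one vertex for each point and two vertices for each line. If an $\varepsilon$-fraction of the lines is removed, the constant in front of $n^{3/2}$ drops only by $O(\varepsilon^2)$. The removal frees many pairs of points, and we use them to add hyperedges consisting of three points. For graphs of girth five, Ma and Yang \cite{MY} also modify a bipartite incidence graph by adding edges inside one class, and gain a lower order term.

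\begin{lemma}\label{insert}
Let $\cL$ be a set of lines in the affine plane $\F_q^2$, and let $\cK$ be a $3$-uniform hypergraph on $\F_q^2$. Suppose that
\begin{itemize}
\item[(i)] $\partial\cK$ is $C_4$-free, and
\item[(ii)] no line of $\cL$ contains two distinct points that are adjacent in $\partial\cK$ or have a common neighbor in $\partial\cK$.
\end{itemize}
Then $ex_3(q^2+2|\cL|,C_4)\ge q|\cL|+|\cK|$.
\end{lemma}

\begin{proof}
For each $\ell\in\cL$, add to $\cK$ two new vertices $\ell',\ell''$ and the $q$ hyperedges $x\ell'\ell''$ with $x\in\ell$. Suppose that the resulting hypergraph contains a Berge-$C_4$, and consider the corresponding $4$-cycle in the shadow. By (i), it contains a new vertex.

If it contains exactly one new vertex, then the two neighbors of that vertex on the cycle lie on a line of $\cL$ and have a common neighbor in $\partial\cK$. This contradicts (ii).

If two consecutive vertices are new, then they are $\ell'$ and $\ell''$ for some $\ell\in\cL$. All other neighbors of $\ell'$ and $\ell''$ are points of $\ell$. So the other two vertices of the cycle are points of $\ell$ that are adjacent in $\partial\cK$, which again contradicts (ii).

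In the remaining case two opposite vertices are new and the other two are points $x,y$. Only one line $\ell$ passes through $x$ and $y$, so the new vertices are $\ell'$ and $\ell''$. But $x\ell'\ell''$ is the only hyperedge containing $x\ell'$ or $x\ell''$, so these two edges cannot be represented by distinct hyperedges.
\end{proof}

\noindent
First we prove (a).

\vspace{2mm}

Fix a large integer $k$, and let $q\equiv1\pmod{6k}$ be a prime. Let $M$ be the subgroup of index $k$ in $\F_q^*$. Its order is divisible by $6$, so it contains the subgroup $\{\pm1,\pm\omega,\pm\omega^2\}$, where $\omega$ is a primitive cube root of unity. Let $I$ be a set of coset representatives of this subgroup in $M$. Thus $|I|=(q-1)/(6k)$, and the six sets $\pm\omega^iI$ are pairwise disjoint. For $s\in M$ put $u(s)=(s,1/s)$. Then
$$u(-s)=-u(s)\qquad\text{and}\qquad u(s)+u(\omega s)+u(\omega^2s)=0.$$

Color the points of $\F_q^2$ independently and uniformly at random with the elements of $\mathbb Z_3$. For each point $v_0$ and each $s\in I$, let $v_1=v_0+u(s)$ and $v_2=v_1+u(\omega s)$. Then $v_{i+1}-v_i=u(\omega^is)$ for every $i\in\mathbb Z_3$, and in particular the three points are distinct. We put $v_0v_1v_2$ into $\cK$ if each $v_i$ has color $i$. This happens with probability $1/27$, and a triple of $\cK$ determines $v_0$ and $s$ through its colors. So we can fix a coloring for which
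$$|\cK|\ge\frac{q^2|I|}{27}=\frac{q^2(q-1)}{162k}.$$
Let $\cL$ consist of the non-vertical lines whose slope is not in $M$.

We check the conditions of Lemma \ref{insert}. If $xy\in\partial\cK$, then $y-x=u(s)$ for some $s\in M$. Here $s\in\omega^iI$ if the colors of $x,y$ are $i,i+1$, and $s\in-\omega^iI$ if they are $i+1,i$. Therefore
\begin{equation}\label{color}
\text{for }xy\in\partial\cK,\text{ the vector }y-x\text{ determines the color of }x.
\end{equation}
The line through $x$ and $y$ has slope $1/s^2\in M$. Next, let $x,y,z$ be a path in $\partial\cK$, with $y-x=u(s)$ and $z-y=u(s')$. Then
$$z-x=(s+s')\left(1,\frac1{ss'}\right),$$
and $s+s'\ne0$ as $z\ne x$. The line through $x$ and $z$ has slope $1/(ss')\in M$, so (ii) holds.

The last formula also shows that $z-x$ determines $s+s'$ and $ss'$, and hence the unordered pair $\{s,s'\}$. A second common neighbor $y'$ of $x$ and $z$ would thus satisfy $y'-x=u(s')=z-y$. By \eqref{color}, $x$ and $y$ would have the same color, which is impossible for adjacent points. So (i) holds.

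We have $|\cL|=(1-1/k+o(1))q^2$. Lemma \ref{insert} gives a Berge-$C_4$-free hypergraph on $n=(3-2/k+o(1))q^2$ vertices. Its number of hyperedges divided by $n^{3/2}$ is at least $\alpha_k+o(1)$, where
$$\alpha_k=\frac1{3\sqrt3}\cdot\frac{1-\frac1k+\frac1{162k}}{\left(1-\frac2{3k}\right)^{3/2}}=\frac1{3\sqrt3}\left(1+\frac1{162k}+O\left(\frac1{k^2}\right)\right).$$
If $k$ is large enough, then $\alpha_k>1/(3\sqrt3)$, and (a) follows by the density of primes.

\vspace{4mm}
\noindent
Now we prove (b).

\vspace{2mm}

Let $q$ be a power of $16$, so that $\F_4\subset\F_{16}\subseteq\F_q$, and let $T:\F_q\to\F_{16}$ be a surjective $\F_{16}$-linear map. For points $x=(x_1,x_2)$ and $y=(y_1,y_2)$ we have $\det(x,y)=x_1y_2+x_2y_1=\det(y,x)$. For $w\ne0$ let $\ell_w=\{y:\det(w,y)=1\}$. Distinct vectors $w$ give distinct lines. We put
$$\cL=\{\ell_w:T(w_1)\notin\F_4\},\qquad\text{so that}\qquad|\cL|=\frac34q^2.$$

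Let $\gamma_0=1,\gamma_1,\dots,\gamma_4$ be coset representatives of $\F_4^*$ in $\F_{16}^*$. The sets $Z_0=\F_4$ and $Z_i=\gamma_i\F_4^*$ $(1\le i\le4)$ partition $\F_{16}$, so the sets $P_i=\{x:T(x_1)\in Z_i\}$ partition the plane. Let
$$\cK=\bigcup_{i=0}^4\big\{\{x,y,x+y\}\subseteq P_i:\ \det(x,y)=\gamma_i\big\}.$$
As the characteristic is $2$, any two points of such a triple have determinant $\gamma_i$ and add up to the third point.

If $x\in P_i$ is not isolated in $\partial\cK$, then all its neighbors lie in $P_i$ and on the line $\ell_{x/\gamma_i}$. Two distinct lines share at most one point, so (i) holds. Since $T(x_1/\gamma_i)=T(x_1)/\gamma_i\in\F_4$, the line $\ell_{x/\gamma_i}$ is not in $\cL$. Hence two points with a common neighbor do not lie on a line of $\cL$. Adjacent points also have a common neighbor, namely their sum, so (ii) holds.

It remains to count $\cK$. The number of ordered pairs $(a,b)$ with $a,b,a+b\in Z_i$ is $16$ for $i=0$ and $6$ for each other $i$, which is $40$ in total. So there are $40(q/16)^2$ pairs $(x_1,y_1)$ for which $T(x_1)$, $T(y_1)$ and $T(x_1+y_1)$ lie in the same $Z_i$. For each of them except $(0,0)$, the equation $\det(x,y)=\gamma_i$ has exactly $q$ solutions $(x_2,y_2)$. Every triple is obtained from six ordered pairs $(x,y)$, so
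$$|\cK|=\frac q6\left(\frac{40q^2}{256}-1\right)=\frac5{192}q^3-\frac q6.$$
By Lemma \ref{insert}, for $n=q^2+2|\cL|=5q^2/2$ we get
$$ex_3(n,C_4)\ge\left(\frac34+\frac5{192}\right)q^3-\frac q6=\frac{149}{240\sqrt{10}}n^{3/2}-\frac q6.$$
\qed

\section{Proofs of the results about $r$-uniform hypergraphs}\label{general}

\subsection{Proof of Theorem \ref{runif} (a)}

By \eqref{cliques} and Theorem \ref{GMP}, it suffices to find arbitrarily large $K_{2,t}$-free graphs with $n$ vertices and at least $c_{r,t}n^{3/2}$ copies of $K_r$. We use a known graph: the variant of F\"uredi's graph \cite{F} that is defined by an alternating form, which goes back to Mathon \cite{M}. We take the multiplicative subgroup in its definition to be that of a subfield.

Let $q$ be a power of $t$. The vertices of $G$ are the one-dimensional $\F_t$-subspaces $[x]$ of $\F_q^2$, so $n=(q^2-1)/(t-1)$. We join $[x]$ and $[y]$ if $\det(x,y)\in\F_t^*$. For fixed $x\ne0$ there are $(t-1)q$ such vectors $y$, so $G$ is $q$-regular.

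Let $[x]\ne[y]$. If $x$ and $y$ are linearly independent over $\F_q$, then exactly $(t-1)^2$ vectors $z$ satisfy $\det(x,z),\det(y,z)\in\F_t^*$, so $[x]$ and $[y]$ have $t-1$ common neighbors. Otherwise $y=\lambda x$ with $\lambda\notin\F_t$, and they have none. Thus $G$ is $K_{2,t}$-free.

If $[x]$ and $[y]$ are adjacent, then the $t+1$ one-dimensional subspaces of the $\F_t$-span of $x,y$ form a clique, because $\det(ax+by,cx+dy)=(ad-bc)\det(x,y)$. So every edge lies in at least $\binom{t-1}{r-2}$ copies of $K_r$. As $q>\sqrt{(t-1)n}$, the number of copies of $K_r$ is at least
$$\frac{nq}2\binom{t-1}{r-2}\Big/\binom r2\ge c_{r,t}n^{3/2}.$$
\qed

\subsection{Proof of Theorem \ref{runif} (b)}

Edge-disjoint copies of $K_m$ have no copy of $K_r$ in common. So the statement follows from \eqref{cliques}, the density of primes and the next lemma.

\begin{lemma}\label{conference}
Let $m-1$ be a prime power congruent to $1$ modulo $4$. For every large enough prime $q\equiv1\pmod4$, there is a $K_{2,m}$-free graph on $mq^2$ vertices that is the union of $q^3$ edge-disjoint copies of $K_m$.
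\end{lemma}

The graph is essentially the shadow of the hypergraph that Timmons \cite{T} used for Theorem \ref{Timmons}. Controlling common neighborhoods by quadratic characters is an idea from Allen, Keevash, Sudakov and Verstra\"ete \cite{AKSV}. What we add is a choice of parameters that lowers the largest number of common neighbors from $2m-4$ to $m-1$.

We need two classical facts. Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$.
\begin{itemize}
\item (Paley \cite{P}.) For $m$ as in the lemma, there is a symmetric $m\times m$ matrix $C$ with zero diagonal, all other entries $\pm1$, and pairwise orthogonal rows.
\item (Bollob\'as and Thomason \cite{BT}.) If the prime $q\equiv1\pmod4$ is large in terms of $m$, then every graph on $m$ vertices is an induced subgraph of the Paley graph on $\F_q$, in which $a,b$ are adjacent when $\chi(a-b)=1$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{conference}]
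By these facts there are distinct $\alpha_1,\dots,\alpha_m\in\F_q$ with $\chi(\alpha_i-\alpha_j)=C_{ij}$ for all $i,j$. Let $V_i=\{\alpha_i\}\times\F_q^2\subset\F_q^3$. The vertex set of $G$ is $V_1\cup\dots\cup V_m$, and two vertices are adjacent if their difference is a nonzero multiple of $(1,a,a^2)$ for some $a\in\F_q$. There are $q^3$ lines in $\F_q^3$ with such a direction. Each meets every $V_i$ once, so it gives a copy of $K_m$, and each edge of $G$ lies on exactly one of them.

Let $x\in V_i$ and $y\in V_j$ be distinct, and write $y-x=(\alpha_j-\alpha_i,\sigma,\tau)$. A common neighbor $z$ lies in some $V_k$ with $k\notin\{i,j\}$. Put $A=\alpha_k-\alpha_i$ and $B=\alpha_j-\alpha_k$. Then $z-x=A(1,a,a^2)$ and $y-z=B(1,b,b^2)$, where
\begin{equation}\label{system}
Aa+Bb=\sigma,\qquad Aa^2+Bb^2=\tau.
\end{equation}

Suppose first that $i=j$, so $B=-A$. As $(\sigma,\tau)\ne(0,0)$, any solution has $a\ne b$. Then \eqref{system} determines $a-b$ and $a+b$. So there is at most one common neighbor in each $V_k$, and at most $m-1$ in total.

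Now let $i\ne j$, so $A+B=\alpha_j-\alpha_i\ne0$. Put $\Delta=(\alpha_j-\alpha_i)\tau-\sigma^2$, which does not depend on $k$. From \eqref{system} we get $AB(a-b)^2=\Delta$. This leaves $1+\chi(\Delta AB)$ possible values for $a-b$. Since $A+B\ne0$, each value together with $Aa+Bb=\sigma$ determines $(a,b)$. So the number of common neighbors is at most
$$\sum_{k\ne i,j}\big(1+\chi(\Delta)C_{ik}C_{jk}\big)=m-2,$$
because $C$ has zero diagonal and its rows $i$ and $j$ are orthogonal. Hence $G$ is $K_{2,m}$-free.
\end{proof}

\section{Proofs of the results about linear hypergraphs}\label{linear}

The upper bounds in Theorem \ref{lin} are given by Theorem \ref{linupper}, so we only need constructions.

\subsection{Proof of Theorem \ref{lin} (a)}

We start from the edge-disjoint triangles of a polarity graph, as in \cite{LV}, and pass to a quotient by a group of order $t-1$, as in \cite{F}. F\"uredi's group acts by scalars. Ours acts by automorphisms of the polarity graph, and this is what keeps almost all the triangles edge-disjoint in the quotient.

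Let $q\equiv1\pmod{2(t-1)}$ be a prime, and let $M$ be the subgroup of order $t-1$ in $\F_q^*$. For $x,y\in\F_q^2$ and $\lambda\in M$ put
$$\langle x,y\rangle=x_1y_2+x_2y_1,\qquad x^\lambda=(\lambda x_1,\lambda^{-1}x_2).$$
The form is symmetric and nondegenerate, and $\langle x^\lambda,y^\lambda\rangle=\langle x,y\rangle$. The orbit $[x]=\{x^\lambda:\lambda\in M\}$ of a nonzero vector has size $t-1$. Moreover,
\begin{equation}\label{unique}
\text{if }x\ne y,\text{ then at most one }z\text{ satisfies }\langle x,z\rangle=\langle y,z\rangle=1.
\end{equation}
Indeed, there is exactly one such $z$ if $x,y$ are linearly independent, and none otherwise.

Let $G$ be the graph on the nonzero vectors in which distinct $x,y$ are adjacent if $\langle x,y\rangle=1$. By \eqref{unique}, its triangles are edge-disjoint. There are $(q^2-1)q$ ordered pairs $(x,y)$ with $\langle x,y\rangle=1$. At most $q^2$ of them are linearly dependent. Only $q-1$ vectors satisfy $\langle x,x\rangle=1$, so at most $2q^2$ of the pairs have $\langle x,x\rangle=1$ or $\langle y,y\rangle=1$. For every other pair, the vector $z$ in \eqref{unique} exists and differs from $x$ and $y$. Hence $G$ has at least $q^3/6-O(q^2)$ triangles.

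We call an edge $xy$ of $G$ \textit{exceptional} if $[x]=[y]$, or if $\langle x,y^\lambda\rangle=1$ for some $\lambda\in M\setminus\{1\}$. This condition is invariant under $M$, and it is symmetric in $x$ and $y$ because $\langle x,y^\lambda\rangle=\langle x^{1/\lambda},y\rangle$. Applying \eqref{unique} to $x$ and $x^{1/\lambda}$, we see that each $x$ lies in at most $2(t-2)$ exceptional edges. Let $\cT$ be the set of triangles with no exceptional edge. Then $\cT$ is invariant under $M$, and $|\cT|\ge q^3/6-O_t(q^2)$.

Let $\cH$ be the hypergraph whose vertices are the $n=(q^2-1)/(t-1)$ orbits, and whose hyperedges are the images $\{[x],[y],[z]\}$ of the triangles $xyz\in\cT$. These triangles have no exceptional edge, so $\cH$ is $3$-uniform.

\begin{clm}
$\cH$ is linear, and $|\cH|\ge|\cT|/(t-1)$.
\end{clm}

\begin{proof}
Suppose that the images of two triangles of $\cT$ share two vertices. After applying an element of $M$ to the second triangle, we may assume that the first contains $x,y$ and the second contains $x,y^\lambda$. The edge $xy$ is not exceptional, so $\lambda=1$. The triangles now share an edge, so they coincide. Thus two triangles whose images share two vertices are mapped to each other by an element of $M$, and in particular have the same image. Both statements follow.
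\end{proof}

\begin{clm}
$\partial\cH$ is $K_{2,t}$-free.
\end{clm}

\begin{proof}
Fix $x,y$ with $[x]\ne[y]$. A common neighbor of $[x]$ and $[y]$ has a representative $z$ with $\langle x,z\rangle=1$, and then $\langle y^\lambda,z\rangle=1$ for some $\lambda\in M$. Since $x\ne y^\lambda$, each of the $t-1$ values of $\lambda$ allows at most one $z$, by \eqref{unique}.
\end{proof}

So $\cH$ is linear and Berge-$K_{2,t}$-free, and
$$|\cH|\ge\frac{q^3}{6(t-1)}-O_t(q^2)=\frac{\sqrt{t-1}}6n^{3/2}-O_t(n).$$
The density of primes completes the proof. \qed

\subsection{Proof of Theorem \ref{lin} (b)}

Erd\H{o}s and Hanani \cite{EH} proved that for fixed $r$ there are linear $r$-uniform hypergraphs on $m$ vertices with $(1-\varepsilon_m)\frac{m^2}{r(r-1)}$ hyperedges, where $\varepsilon_m\to0$ as $m\to\infty$. Choose $m\le t$ as in the proof of Corollary \ref{runifcor}, and place such a hypergraph on each of the $q^3$ cliques given by Lemma \ref{conference}.

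The cliques are edge-disjoint, so the union is linear. Its shadow is $K_{2,m}$-free, so it is Berge-$K_{2,t}$-free. It has $n=mq^2$ vertices and
$$(1-\varepsilon_m)\frac{m^2}{r(r-1)}q^3=(1-\varepsilon_m)\frac{\sqrt m}{r(r-1)}n^{3/2}$$
hyperedges. Since $m/t\to1$ as $t\to\infty$, the density of primes completes the proof. \qed

\section{Remarks}\label{remarks}

We close with the cases that our results do not settle.

\vspace{2mm}

$\bullet$ After Corollary \ref{maincor}, the only $t$ for which the asymptotics of $ex_3(n,K_{2,t})$ is unknown is $t=2$. Theorem \ref{c4} rules out the constant $1/(3\sqrt3)$, but it is far from the upper bound in \eqref{c4known}. We have no reason to think that either of our choices of $\cK$ in Lemma \ref{insert} is optimal.

\vspace{2mm}

$\bullet$ The graphs in the proof of Theorem \ref{runif} (a) exist only for a sparse sequence of $n$. We do not know whether $ex_r(n,K_{2,t})/n^{3/2}$ converges for $r\ge4$, or whether its upper limit is $c_{r,t}$ when $t\ge r+1$ is not a prime power.

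\vspace{2mm}

$\bullet$ Theorem \ref{lin} (b) leaves open whether the bound of Theorem \ref{linupper} is asymptotically sharp for a fixed $r\ge4$ and a fixed large $t$.

\end{document}
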